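# Resonances Emerging from Degenerate Eigenvalues of Atoms Coupled to the Quantized Radiation Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-electron atom, minimally coupled to the quantized radiation field without infrared regularization, near an atomic eigenvalue of arbitrary multiplicity $m$. Suppose that no two second-order level shifts of the same symmetry type coincide. We prove that, for small fine structure constant and most dilation angles, the eigenvalue splits into resonances of total multiplicity $m$, and that the resolvent obeys a bound of optimal order near them. The assumption holds for every level of hydrogen. It cannot simply be omitted: we exhibit a doubly degenerate first excited level for which, after adding a static potential of the order of the level shift, the dilated Hamiltonian has no eigenvector near the atomic eigenspace.

## 1 Introduction and Main Results

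### 1.1 Resonances and Degeneracy

Following Aguilar and Combes [AC], a resonance of a Hamiltonian $H$ is an eigenvalue of a complex dilation $H(\theta)$. If dilation isolates an unperturbed eigenvalue of multiplicity $m$, perturbation theory [K] yields $m$ resonances, whose total projection is close to the unperturbed one. For an atom coupled to photons this argument is unavailable, because each eigenvalue remains the endpoint of a ray of continuous spectrum.

Resonances in non-relativistic QED were first constructed by Bach, Fröhlich and Sigal [BFS1] for confined electrons. For the standard model they were constructed by Sigal [S], using renormalization, and by Bach, Ballesteros and Pizzo [BBP], using the multiscale method of [P, BFP]. The theorem of [BBP] assumes a simple atomic eigenvalue, which excludes every excited level of hydrogen. Analytic dependence on parameters was obtained for simplified models in [BFFS, BDH], and [BDH] also confines the spectrum to cones.

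Less is known about degenerate eigenvalues. Spectrum-free regions and lifetime estimates are given in [BFS2, HHH]. Theorem I.1 of [S] is stated for any multiplicity and asserts that the total multiplicity is preserved. We know of no proof that controls the splitting, and later work [HL1, HL3] treats the degenerate case as a separate problem. The closest results are due to Hasler and Lange:

- In [HL1] they treat ground states whose degeneracy is lifted at second order, and suggest that the same ideas apply to resonances.
- In [HL2, HL3] they construct resonances when a symmetry group acts *irreducibly* on the eigenspace, so that nothing splits. The application to atoms is in the dipole approximation.

Here we allow the eigenvalue to split, possibly at an unknown order of perturbation theory. We also show that the finite-dimensional picture can fail.

### 1.2 Degenerate Eigenvalues turning into Resonances

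Let $\mathcal F$ be the photon Fock space over $L^2(\mathbb R^3\times\mathbb Z_2)$, with vacuum $\Omega$ and field energy $H_f$. Put $p=-i\nabla$ and $g=\alpha^{3/2}$. On $L^2(\mathbb R^3)\otimes\mathcal F$ we consider
$$
\mathbf H=(p-g\mathbf A(x))^2+V+g^2U+H_f,\qquad 
\mathbf A(x)=a^*(\gamma e^{-i\alpha k\cdot x})+a(\gamma e^{-i\alpha k\cdot x}).
\tag{1.1}
$$
Here $\gamma(k)=(2\pi)^{-3/2}(2|k|)^{-1/2}e^{-|k|^2}\mathbf e(k)$, with real polarization vectors $\mathbf e(k)$ that are homogeneous of degree zero. The model of [BBP] is the case $U=0$.

**Hypothesis 1.** $V$ and $U$ are real. The maps $\theta\mapsto V(e^\theta x)(1+p^2)^{-1}$ and $\theta\mapsto U(e^\theta x)(1+p^2)^{-1}$ extend to analytic, compact-operator-valued functions on a strip $|\operatorname{Im}\theta|<\theta_0\le\pi/4$.

Let $e_*<0$ be an eigenvalue of $H_{at}=p^2+V$, with eigenspace $\mathcal E$, eigenprojection $\Pi$ and multiplicity $m$. The level shift operator on $\mathcal E$ is
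$$
\Lambda=\Pi U\Pi+\frac1{2\pi^2}\int_{e^{-i\vartheta}[0,\infty)}\zeta e^{-2\zeta^2}\Big(\Pi-\frac43\sum_{l=1}^3\Pi p_l(H_{at}-e_*+\zeta)^{-1}p_l\Pi\Big)d\zeta .
\tag{1.2}
$$
It does not depend on $\vartheta\in(0,\pi/4)$. Letting $\vartheta\downarrow0$ gives Fermi's golden rule,
$$
\operatorname{Im}\Lambda=-\frac2{3\pi}\sum_{e'<e_*}(e_*-e')\,e^{-2(e_*-e')^2}\sum_l\Pi p_l\Pi_{e'}p_l\Pi ,
\tag{1.3}
$$
where $\Pi_{e'}$ is the eigenprojection of $H_{at}$ at $e'$.

Let $\mathbb G\subset O(3)$ be a closed subgroup, possibly trivial, that leaves $V$ and $U$ invariant. It commutes with $\Lambda$.

**Hypothesis 2.** No irreducible representation of $\mathbb G$ occurs twice in the same generalized eigenspace of $\Lambda$.

By Schur's lemma, $\Lambda$ acts as $\Lambda^\tau\otimes1$ on each isotypic component of $\mathcal E$. Hypothesis 2 says that every $\Lambda^\tau$ has simple eigenvalues. Hence
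$$\Lambda=\sum_{j=1}^J\Lambda_j\Pi_j ,$$
where the $\Pi_j$ are the projections of a decomposition of $\mathcal E$ into irreducible subspaces. Numbers $\Lambda_j$ of different symmetry types may coincide. The hypothesis holds whenever $\Lambda$ has simple spectrum. It also holds, whatever $\Lambda$ is, when no irreducible representation occurs twice in $\mathcal E$.

As in [BBP], $H(\theta)$ denotes the dilation of the Pauli–Fierz transform of $\mathbf H$; see Section 2. We write $\iota\varphi=\varphi_\theta\otimes\Omega$ for the dilated atomic state $\varphi\in\mathcal E$. The map $\iota^\flat$ is the left inverse of $\iota$ defined in Section 2.1.

**Theorem 1.1.** *Assume Hypotheses 1 and 2. Let $I\subset(0,\theta_0)$ be a compact interval and let $\varepsilon_0>0$. There are $r_0,C>0$ with the following property. For all sufficiently small $\alpha$ there is a finite union of closed intervals $I_\alpha\subset I$, with $|I\setminus I_\alpha|\le\varepsilon_0$, such that for $\theta\in iI_\alpha$:*

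*(i) There are numbers $E_j$ and projections $P_j$ commuting with $H(\theta)$, such that $P_iP_j=\delta_{ij}P_j$, $\operatorname{rank}P_j=\operatorname{rank}\Pi_j$, and*
$$
H(\theta)P_j=E_jP_j,\qquad |E_j-e_*-\alpha^3\Lambda_j|\le C\alpha^4,\qquad \|P_j-\iota\Pi_j\iota^\flat\|\le C\alpha .
$$

*(ii) For all $l\ge1$, $\ker(H(\theta)-E_j)^l=\bigoplus_{i:E_i=E_j}\operatorname{Ran}P_i$. In particular, the total algebraic multiplicity of the $E_j$ is $m$.*

*(iii) Suppose $|E-e_*|\le r_0$, and suppose $E\ne E_j$ and $|\arg(e^\theta(E-E_j))|\ge\varepsilon_0$ for all $j$. Then $E$ is in the resolvent set, and*
$$\|(H(\theta)-E)^{-1}\|\le C\max_j|E-E_j|^{-1}.$$

*(iv) Each $E_j$ is constant on each component of $I_\alpha$.*

*If $e^{i\vartheta}(\Lambda_i-\Lambda_j)\notin[0,\infty)$ for all $i\neq j$ and all $\vartheta\in I$, one can take $I_\alpha=I$.*

For $m=1$ no angle is excluded. Even then, (iii) sharpens the resolvent bound of [BBP], whose constant grows geometrically with the number of scales. Likewise, (i) improves their error $O(\alpha^{3+9/10})$ for the imaginary part.

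**Corollary 1.2 (Hydrogen).** *Let $V=-1/|x|$, $U=0$ and $e_*=-1/(4n^2)$. Then Theorem 1.1 applies. It yields eigenvalues $E_{n,l}=e_*+\alpha^3\Lambda_{n,l}+O(\alpha^4)$, $0\le l<n$, with projections of rank $2l+1$.*

Indeed, each angular momentum $l<n$ occurs exactly once in $\mathcal E$. By [HHH, Appendix B], $\operatorname{Im}\Lambda_{n,l}<0$ except for the $1s$ and $2s$ states.

One might expect Hypothesis 2 to be superfluous, as it is for isolated eigenvalues. The next theorem shows that without it even a single resonance state near the atomic ones may fail to exist.

**Theorem 1.3.** *There are potentials $V,U_1,U_2$ satisfying Hypothesis 1 with $\theta_0=\pi/4$, and a point $\lambda_*\in\mathbb R^2$, with the following properties. The first excited eigenvalue $e_*$ of $p^2+V$ has multiplicity two. For every compact interval $I\subset(0,\pi/4)$ there are $c>0$ and parameters $\lambda(\alpha)\to\lambda_*$ such that, for $U=\lambda_1(\alpha)U_1+\lambda_2(\alpha)U_2$, all sufficiently small $\alpha$ and all $\theta\in iI$, every normalized eigenvector $\psi$ of $H(\theta)$ satisfies*
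$$\operatorname{dist}(\psi,\operatorname{Ran}\iota)\ge c.$$

We note the limits of these statements. Theorem 1.1 does not describe the spectrum inside the thin sectors excluded in (iii). Theorem 1.3 does not exclude eigenvectors far from the atomic states. Its potential $U$ depends on $\alpha$, so it rules out an existence theorem that is locally uniform in $U$. The case of a fixed $U$ violating Hypothesis 2 remains open.

### 1.3 Strategy of the Proof and Content of the Paper

We lower an infrared cutoff step by step, as in [P, BFP, BBP]. The use of Schur's lemma is taken from [HL2]. There are three further ingredients.

First, an a priori localization inequality replaces the Feshbach map, and a scale-dependent weight prevents the resolvent constant from growing.

Second, once the cutoff falls below a splitting, the ray issuing from one eigenvalue may hit another. We avoid this by discarding a few angles. The selection is possible because a real dilation only changes the cutoff, which forces the eigenvalues to be almost independent of $\theta$.

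Third, for Theorem 1.3 we tune $U$ to an exceptional point [K, He], where $\Lambda$ has a Jordan block. The resolvent then has a double pole, and each dyadic shell of soft photons adds an amount of order $g^6$ to the squared norm of an eigenvector. We control about $g^{-6}$ shells. Using the pull-through formula to exclude eigenvectors is a classical idea; see [AHH].

Section 2 defines the model. Section 3 states the basic estimates, whose proofs are deferred to Section 7. Section 4 contains the inductive scheme. Theorems 1.1 and 1.3 are proved in Sections 5 and 6.

## 2 Definition of the Model

### 2.1 The Atom Hamiltonian

Fix $I$ and let $\theta\in\Theta:=[0,\ln2]+iI$. Put $H_{at}(\theta)=e^{-2\theta}p^2+V(e^\theta x)$. We use the following standard facts [AC, CT], [RS, XIII.10–11].

- The spectrum of $H_{at}(\theta)$ lies in the closed lower half-plane, and $e_*$ is an isolated semisimple eigenvalue of multiplicity $m$.
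- For $\varphi\in\mathcal E$, the function $\varphi_\theta=e^{3\theta/2}\varphi(e^\theta\cdot)$ continues analytically to the strip and spans, as $\varphi$ varies, the eigenspace of $H_{at}(\theta)$.
- For every $l$, $\langle x\rangle^l\varphi_\theta\in H^2$, locally uniformly in $\theta$.

Let $\Pi_\theta$ be the Riesz projection of $H_{at}(\theta)$ at $e_*$. Put
$$\iota=\iota_\theta:\varphi\mapsto\varphi_\theta\otimes\Omega,\qquad \iota^\flat=(\iota_{\bar\theta})^*,\qquad P_{at}=\iota\iota^\flat .$$
Then $\iota^\flat\iota=1$.

### 2.2 The Pauli–Fierz Transformation and Analytic Continuation

We use the version in [BBP] of the transformation introduced in [S]. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$
F=\chi(|x||k|)\,x\cdot\gamma(k),\quad G=\gamma e^{-i\alpha k\cdot x}-\nabla_xF,\quad B=i|k|F,\quad V_{PF}=\int|k||F|^2dk .
$$
For a kernel $f$, let $f_\theta(x,k)=e^{-3\theta/2}f(e^\theta x,e^{-\theta}k)$, continued analytically. Put $\Phi(f)=a^*(f_\theta)+a(f_{\bar\theta})$.

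Conjugating $\mathbf H$ with $\exp(-ig(a^*(F)+a(F)))$ and dilating gives [BBP, Appendix B]
$$
H(\theta)=\big(e^{-\theta}p-g\Phi(G)\big)^2+g\Phi(B)+(V+g^2U+g^2V_{PF})(e^\theta x)+e^{-\theta}H_f .
\tag{2.1}
$$
The function $V_{PF}(e^\theta x)$ is bounded, and the definitions give
$$
|G_\theta|+|B_\theta|\le C|k|^{-1/2}\min\{1,|k|\langle x\rangle\}e^{-|k|^2/C},\qquad |\nabla_xG_\theta|\le C|k|^{1/2}e^{-|k|^2/C}.
\tag{2.2}
$$
Let $L=p^2+H_f+1$ and $H^{\rm fr}=H_{at}(\theta)+e^{-\theta}H_f$. The usual bounds on creation and annihilation operators give
$$\|(H(\theta)-H^{\rm fr})\psi\|\le Cg\|L\psi\|.$$
So, for small $\alpha$, $H(\theta)$ is an analytic family of type A on $\operatorname{dom}L$. The group $\mathbb G$ acts on photons as on transverse vector fields, and it commutes with $H(\theta)$.

### 2.3 The Infrared Cutoff

For $\sigma\ge0$, let $H_\sigma(\theta)$ be (2.1) on the Fock space of photons with $|k|\ge\sigma$, with $V_{PF}$ unchanged. The preceding statements hold uniformly in $\sigma$. The unitary dilations $\mathcal U(s)$, $s\in\mathbb R$, satisfy
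$$
H_\sigma(\theta+s)=\mathcal U(s)H_{\sigma e^{-s}}(\theta)\,\mathcal U(s)^{-1},\qquad \mathcal U(s)\iota_\theta=\iota_{\theta+s}.
\tag{2.3}
$$
We rotate the rays of continuous spectrum into horizontal position by setting
$$K_\sigma=e^\theta(H_\sigma(\theta)-e_*),\qquad R_\sigma(z)=(K_\sigma-z)^{-1}.$$
For $\sigma=0$ we omit the index.

Let $0\le\sigma'\le\sigma\le1$. We mark by $<$ the photons with $\sigma'\le|k|<\sigma$, and denote by $Q$ the projection onto their vacuum. Then $K_{\sigma'}=\widetilde K+W$, where $\widetilde K=K_\sigma+H_f^<$ and
$$
e^{-\theta}W=-2g\Phi_<(G)\cdot v+ige^{-\theta}\operatorname{div}\Phi_<(G)+g^2\Phi_<(G)^2+g\Phi_<(B).
\tag{2.4}
$$
Here $v=e^{-\theta}p-g\Phi_{\ge\sigma}(G)$. We write $\widetilde R(z)=(\widetilde K-z)^{-1}$. The spectrum of $H_f^<$ is contained in
$$S_{\sigma'}:=\{0\}\cup[\sigma',\infty).$$
Finally, with $v$ taken at $\sigma=0$, we put
$$w(k)=-2G_\theta\cdot v+ie^{-\theta}\operatorname{div}G_\theta+B_\theta .$$

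## 3 Estimates for the Atom-Photon Hamiltonian

The proofs for this section are in Section 7. Throughout, $\alpha$ is small. The constants depend only on $V,U,e_*,I$, and they are uniform for $U$ in a bounded subset of a finite-dimensional space. Let
$$\mathcal D=\{z:\operatorname{dist}(z,(-\infty,0])\le r_0\},\qquad \rho_s(x)=\frac{s\langle x\rangle}{1+s\langle x\rangle}.$$

**Lemma 3.1.** *For sufficiently small $r_0\le1/4$, the following holds for $z\in\mathcal D$ and $\sigma\geq0$.*

*(a) Put $K^{\rm fr}=e^\theta(H^{\rm fr}-e_*)$, acting on photons with $|k|\ge\sigma$. If $d=\min\{1,\operatorname{dist}(z,S_\sigma)\}>0$, then*
$$\|(K^{\rm fr}-z)^{-1}\|\le A_*/d,\qquad \|(K_\sigma-K^{\rm fr})(K^{\rm fr}-z)^{-1}\|\le Cg/d .$$

*(b) For $0<s\le1$ and $\psi\in\operatorname{dom}L$,*
$$\|(L+|z|)\rho_s\psi\|\le C\|\rho_s(K_\sigma-z)\psi\|+Cs\|\psi\|.$$

**Lemma 3.2.** *Let $z\in\mathcal D$.*

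*(a) Suppose $R_\sigma(z-r)$ exists and is bounded uniformly in $r\in S_{\sigma'}$. Then $\|\widetilde R(z)\|\le\sup_r\|R_\sigma(z-r)\|$, and*
$$
\|W\widetilde R(z)\|\le Cg\sigma^{1/2}\Big(1+\sigma\sup_{r\in S_{\sigma'}}\min\{1,r+\sigma\}^{1/2}\|R_\sigma(z-r)\|\Big),
$$
$$
\|QWQ\widetilde R(z)\|\le Cg^2\sigma^2\big(1+\sigma\|R_\sigma(z)\|\big).
$$

*(b) If $K_{\sigma'}\psi=z\psi$, then $\|(K_\sigma-z)Q\psi\|\le Cg\sigma^2\|\psi\|$.*

*(c) If $K\psi=z\psi$, then $\|w(k)\psi\|\le C|k|^{1/2}\|\psi\|$ for $|k|\le1$. Moreover,*
$$a(k)\psi=-ge^\theta R(z-|k|)w(k)\psi$$
*for almost every $k$ for which this resolvent exists.*

**Lemma 3.3.** *(a) Let $\sigma\le1$. Suppose $X:\mathcal E\to\operatorname{dom}L$ satisfies $\iota^\flat X=1$, $\|X-\iota\|\le1$ and $H_\sigma X=XM$ for a matrix $M$. Then*
$$M=e_*+g^2\big(\Lambda+O(\|X-\iota\|+\alpha+\sigma^3)\big).$$

*(b) For $|k|\le1$ we have $\|\iota^\flat w(k)\|\le C|k|^{1/2}$ and*
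$$\iota^\flat w(k)\iota=c_\theta|k|^{1/2}\big(\Pi\,\mathbf e(k)\cdot x\,\Pi+O(\alpha+|k|)\big),$$
*where $|c_\theta|$ is bounded above and away from zero.*

## 4 The Infrared-Regularized Hamiltonians: Inductive Scheme

### 4.1 Notation, Definitions and Assumptions

Fix $0<\varepsilon\le1/20$, $0<\sigma_0\le r_0/2$ and $A\ge4A_*$. Put $t=\varepsilon^2/(80m)$, and
$$\sigma_n=2^{-n}\sigma_0,\qquad \delta_n=g^{1/2}\sigma_n,\qquad K^{(n)}=K_{\sigma_n},\qquad R^{(n)}=R_{\sigma_n}.$$
Constants in $\lesssim$ and $O(\cdot)$ may now depend on $\varepsilon,\sigma_0,A$, but never on $n$, $\theta$ or $\alpha$. The parameter $\alpha$ is always chosen last.

We take $\nu=0$ in Section 5 and $\nu=g^2$ in Section 6. Define
$$
\phi(d)=\frac1d+\frac{\nu}{d^2},\qquad \Psi_n(d)=A_n\,\phi(d)\Big(1+\frac d{d+t\sigma_n}\Big),
$$
where $A_0=A$ and $A_{n+1}=A_n(1+g^{1/2}\sigma_n^{1/2})$. Then $A_n\le2A$ for small $\alpha$. The functions $\Psi_n(d)$ and $d\,\phi(d)$ are non-increasing.

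A *cluster* of $K^{(n)}$ is a finite set $Z_n$ of isolated eigenvalues whose Riesz projection $P_n$ has rank $m$. We extend such projections to larger Fock spaces by tensoring with the vacuum projection. Put
$$
\begin{aligned}
d_n(z)&=\min\{1,\operatorname{dist}(z,Z_n+S_{\sigma_n})\},\\
O_n&=\{z:\operatorname{dist}(z,Z_n)<\varepsilon\sigma_n/2\},\\
\mathcal A_n&=\{z\in\mathcal D\setminus Z_n:\ |z-\zeta-r|\ge\varepsilon(2r-\sigma_n)\ \text{ for all }\zeta\in Z_n,\ r\ge\sigma_n\},
\end{aligned}
$$
and $O_{-1}=\{|z|<\varepsilon\sigma_0\}$. The induction hypothesis consists of three conditions.

- **(Res$_n$)** $\mathcal A_n$ lies in the resolvent set, and $\|R^{(n)}(z)\|\le\Psi_n(d_n(z))$ there.
- **(Sep$_n$)** $|\zeta-\zeta'-r|\ge4\varepsilon r$ for all $\zeta,\zeta'\in Z_n$ and $r\ge\sigma_n/2$.
- **(Pol$_n$)** $\|R^{(n)}(z)P_n\|\le\frac A2\phi(d)$ whenever $d=\operatorname{dist}(z,Z_n)\in(0,\sigma_n]$.

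This section propagates the first condition. The other two are verified in Sections 5 and 6.

If $\|P_n-P_{at}\|\lesssim g$, put $X_n=P_n\iota(\iota^\flat P_n\iota)^{-1}$ and $M_n=\iota^\flat H_{\sigma_n}X_n$. Then $P_n=X_n\iota^\flat P_n$, and $M_n$ commutes with $\mathbb G$. Lemma 3.3 gives
$$
H_{\sigma_n}X_n=X_nM_n,\qquad \|M_n-e_*-g^2\Lambda\|\le Cg^2(\alpha+\sigma_n^3).
\tag{4.1}
$$
Since $g=o(\alpha)$, this constant $C$ is independent of $\varepsilon,\sigma_0,A$.

**Lemma 4.1.** *Suppose that the spectrum of $K^{(n)}$ in $\overline{O}_{n-1}$ is a cluster $Z_n$ at distance at least $0.9\,\varepsilon\sigma_n$ from $\partial O_{n-1}$. Suppose also that $\|R^{(n)}\|\le8A\phi(\varepsilon\sigma_n)$ on $\partial O_{n-1}$. Then*
$$
\|R^{(n)}(z)(1-P_n)\|\le20m\varepsilon^{-2}A\,\phi(\sigma_n)\qquad\text{if }\operatorname{dist}(z,Z_n)\le\varepsilon\sigma_n/2 .
\tag{4.2}
$$
*If also (Pol$_n$) holds, then $\|R^{(n)}(z)\|\le A\phi(d_n(z))$ for all $z\in\mathcal A_n$ with $d_n(z)<2t\sigma_n$.*

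*Proof.* The regular part of the resolvent is
$$R^{(n)}(z)(1-P_n)=\frac1{2\pi i}\oint_{\partial O_{n-1}}\frac{R^{(n)}(u)}{u-z}\,du .$$
The contour has length at most $2\pi m\varepsilon\sigma_n$, and $|u-z|\ge0.4\,\varepsilon\sigma_n$ on it. This gives (4.2).

If $z\in\mathcal A_n$ and $d_n(z)<2t\sigma_n$, then $d_n(z)=\operatorname{dist}(z,Z_n)$ and $\phi(\sigma_n)\le2t\phi(d_n(z))$. By the choice of $t$, the bound (4.2) is then at most $\frac A2\phi(d_n(z))$. ∎

### 4.2 Induction Basis

**Proposition 4.2.** *$K^{(0)}$ has a cluster $Z_0\subset\{|z|\lesssim g^2\}$ with $\|P_0-P_{at}\|\lesssim g$. The bound (4.2) holds for $n=0$, and (Pol$_0$) implies (Res$_0$).*

*Proof.* By Lemma 3.1(a), the Neumann series around $K^{\rm fr}$ converges on $\partial O_{-1}$. This gives $P_0$ and the bound on $P_0-P_{at}$. Then (4.1) locates $Z_0$, and Lemma 4.1 applies.

If $z\in\mathcal A_0$ and $d_0(z)\ge2t\sigma_0$, the same series gives
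$$\|R^{(0)}(z)\|\le\frac{2A_*}{d_0(z)-O(g^2)}\le\frac A{d_0(z)}.$$
Lemma 4.1 covers the remaining points of $\mathcal A_0$. ∎

### 4.3 Induction Step

Put $\sigma=\sigma_n$. Given $\sigma'\le\sigma$ and $d\in(0,1]$, call $z$ *$d$-regular* if, for all $r\in S_{\sigma'}$,
$$z-r\in\mathcal A_n\qquad\text{and}\qquad d_n(z-r)\ge\max\{d,\min(1,\varepsilon r/2)\}.$$

**Lemma 4.3.** *Assume (Res$_n$). If $z$ is $d$-regular, then $\|\widetilde R(z)\|\le\Psi_n(d)$ and*
$$
\|W\widetilde R(z)\|\le\eta(d):=Cg\big(\sigma^{1/2}+\sigma^{3/2}(\sigma+d)^{1/2}\phi(d)\big).
\tag{4.3}
$$
*If $\eta(d)\le1/2$, then $R_{\sigma'}(z)$ exists and $\|R_{\sigma'}(z)-\widetilde R(z)\|\le2\eta(d)\Psi_n(d)$.*

*Proof.* Apply Lemma 3.2(a). We have $\min\{1,r+\sigma\}\lesssim\sigma+d_n(z-r)$, and $(\sigma+d)^{1/2}\phi(d)$ is decreasing in $d$. This gives (4.3). The last claim follows from the Neumann series. ∎

**Proposition 4.4.** *Assume (Res$_n$) and (Sep$_n$), and put $\eta_n=g(\sigma_n^{1/2}+\nu)$.*

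*(a) For $\sigma'\in[\sigma_{n+1},\sigma_n]$, the spectrum of $K_{\sigma'}$ in $\overline O_n$ lies in the open $\delta_n$-neighbourhood of $Z_n$. Each component of that neighbourhood carries the same total multiplicity as for $K^{(n)}$. For $\sigma'=\sigma_{n+1}$ this defines a cluster $Z_{n+1}$.*

*(b) On $\partial O_n$ we have $\|\widetilde R\|\lesssim\phi(\sigma_n)$ and $\|W\widetilde R\|\lesssim\eta_n$. Moreover,*
$$\|P_{n+1}-P_n\|\lesssim(1+\nu/\sigma_n)\eta_n .$$

*(c) The bound (4.2) holds for $n+1$, and (Pol$_{n+1}$) implies (Res$_{n+1}$).*

*Proof.* (a), (b). By (Sep$_n$),
$$
|z-\zeta-r|\ge3\varepsilon r\qquad(z\in\overline O_n,\ \zeta\in Z_n,\ r\ge\sigma/2).
\tag{4.4}
$$
Hence each $z\in\overline O_n\setminus Z_n$ is $d$-regular with $d=\operatorname{dist}(z,Z_n)$. Also, $\widetilde R(1-Q)$ is analytic in $O_n$. So the Riesz projection of $\widetilde K$ for $O_n$ is $P_n$.

Since $\eta(\delta_n)\lesssim g^{1/2}$, the operator $\widetilde K+sW-z$ is invertible for all $s\in[0,1]$ when $d\ge\delta_n$. Continuity of Riesz projections in $s$ proves (a).

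On $\partial O_n$ we have $d=\varepsilon\sigma/2$ and $\eta(d)\lesssim\eta_n$. Integrating the last bound of Lemma 4.3 over $\partial O_n$ proves (b).

(c) Lemma 4.1 applies at level $n+1$. It gives (4.2), and it covers the points $z\in\mathcal A_{n+1}$ with $d:=d_{n+1}(z)<t\sigma$.

Suppose now that $d\ge t\sigma$. By (a), each $\zeta\in Z_n$ lies within $\delta:=2m\delta_n$ of $Z_{n+1}$. For $r\in S_{\sigma/2}$ and $s\in S_\sigma$ we have $r+s\in S_{\sigma/2}$. Therefore $|z-r-s-\zeta|\ge d-\delta$, and
$$|z-r-s-\zeta|\ge\varepsilon(2r+2s-\sigma/2)-\delta\qquad\text{if }r+s>0.$$
The right side is at least $\varepsilon(2s-\sigma)$. If $r>0$, it is also at least $\varepsilon r/2$. Thus $z$ is $(d-\delta)$-regular for $\sigma'=\sigma/2$.

For $t\sigma\le d\le1$, (4.3) gives $\eta(d-\delta)\lesssim g\sigma^{1/2}+g\sigma/d$. Also $\Psi_n(d-\delta)\le\Psi_n(d)\,d^2/(d-\delta)^2$. Hence
$$
\|R^{(n+1)}(z)\|\le(1+Cg\sigma^{1/2})\Big(1+Cg^{1/2}\frac\sigma d\Big)\Psi_n(d).
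$$
On the other hand, the definition of $\Psi_n$ gives, for $d\ge t\sigma$,
$$
\Psi_{n+1}(d)\ge(1+g^{1/2}\sigma^{1/2})\Big(1+\frac{t\sigma}{12d}\Big)\Psi_n(d).
$$
For small $g$ this proves (Res$_{n+1}$). ∎

Summing (b) shows that, as long as the induction runs,
$$
\|P_n-P_{at}\|\lesssim g(1+\nu/\sigma_n).
\tag{4.5}
$$
By (a), all clusters stay within $O(g^{1/2})$ of $0$, so $\overline O_n\subset\mathcal D$. The contours $\partial O_{n-1}$ can be kept fixed under small changes of $\theta$ or $U$. By induction, $P_n$ is therefore holomorphic in $\theta$ and continuous in the parameters of $U$ wherever it has been constructed.

### 4.4 Dependence on the Dilation Parameter

**Lemma 4.5.** *Let $I'\subset I$ be a closed interval, and let $f$ be holomorphic near $[0,\ln2]+iI'$. Suppose $f$ varies by at most $\delta$ on each horizontal segment of this rectangle. Then $f$ varies by at most $C\delta$ on the whole rectangle, where $C$ is an absolute constant.*

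*Proof.* Fix $h\in C_c^\infty(0,\ln2)$ with $\int h=1$, and put $f_h(\vartheta)=\int h(s)f(s+i\vartheta)\,ds$. By the Cauchy–Riemann equations,
$$f_h'(\vartheta)=-i\int h'(s)\big(f(s+i\vartheta)-f(i\vartheta)\big)ds=O(\delta).$$
Also $f(s+i\vartheta)=f_h(\vartheta)+O(\delta)$. ∎

## 5 The Infrared Limit: Proof of Theorem 1.1

We take $\nu=0$ and $\varepsilon\le2^{-J^2}\min\{1,\varepsilon_0\}/20$.

### 5.1 The Eigenvalues at a Given Scale

By (4.5), the estimate (4.1) holds at every level that has been constructed. Since $M_n$ commutes with $\mathbb G$, on each isotypic component $g^{-2}(M_n-e_*)$ is a small perturbation of $\Lambda^\tau\otimes 1$ of the same tensor form. Each $\Lambda^\tau$ has simple eigenvalues.

Hence, if $\sigma_0$ is small, $P_n=\sum_jP_{n,j}$ for mutually annihilating projections that commute with $H_{\sigma_n}$ and satisfy $H_{\sigma_n}P_{n,j}=E_{n,j}P_{n,j}$. Moreover,
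$$
g^{-2}|E_{n,j}-e_*-g^2\Lambda_j|+\|P_{n,j}-\iota\Pi_j\iota^\flat\|\le C(\alpha+\sigma_n^3),
\tag{5.1}
$$
with $C$ independent of $\sigma_0$ and $A$. The $E_{n,j}$ are holomorphic in $\theta$. We fix $\sigma_0$ so small that the right side of (5.1) is much smaller than $1$. Then (Pol$_n$) holds for all $n$ once
$$A\ge2\sum_j\big(1+\sup_\theta\|\iota\Pi_j\iota^\flat\|\big).$$

Let $\psi$ be a unit vector in the range of $P_{n+1,j}(\theta)$, or in the range of $\mathcal U(s)^{-1}P_{n,j}(\theta+s)\mathcal U(s)$ with $0\le s\le\ln2$. By (2.3), in either case $\psi$ is an eigenvector of some $H_{\sigma'}(\theta)$ with $\sigma'\le\sigma_n$. By (5.1), $\|P_{n,j}(\theta)Q\psi\|\ge1/2$.

Applying $P_{n,j}(\theta)$ to the vector estimated in Lemma 3.2(b), we obtain
$$
|E_{n+1,j}(\theta)-E_{n,j}(\theta)|\lesssim g\sigma_n^2,\qquad |E_{n,j}(\theta+s)-E_{n,j}(\theta)|\lesssim g\sigma_n^2 .
\tag{5.2}
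$$
By Lemma 4.5, $E_{n,j}$ is constant up to $O(g\sigma_n^2)$ on any rectangle $[0,\ln2]+iI'$ on which level $n$ has been constructed.

### 5.2 Selection of the Angles

We define decreasing sets $I_n$ such that (Sep$_n$) holds for $\theta\in[0,\ln2]+iI_n$. Start with $I_{-1}=I$. Level $n$ is then available over $I_{n-1}$.

On each component $I'$ of $I_{n-1}$, fix a reference point $\theta'\in iI'$. Consider each ordered pair $(i,j)$ that has not been declared resolved on an interval containing $I'$, and put
$$D=E_{n,i}(\theta')-E_{n,j}(\theta').$$
If $|D|\ge\sigma_n/10$, declare the pair *resolved* and remove from $I'$ all $\vartheta$ with $|\arg(e^{i\vartheta}D)|<10\varepsilon$. What remains after all these removals is $I_n$.

For an unresolved pair, $|e^\theta(E_{n,i}-E_{n,j})|\le\sigma_n/4$. This gives the inequality in (Sep$_n$).

For a pair resolved at step $n$, Section 5.1 shows that the difference of the two eigenvalues equals $D+O(g\sigma_n^2)=D(1+O(g))$. This holds at all later levels and for all remaining $\theta$ over $I'$. After multiplication by $e^\theta$, its argument has modulus at least $9\varepsilon$. Since $\sin9\varepsilon\ge4\varepsilon$, the inequality in (Sep) holds for this pair at all these levels.

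So the induction continues for all $n$. Along any nested sequence of components there are at most $J^2$ removals, and each removal splits an interval into at most two. Hence there are at most $2^{J^2}$ removals in total. The sets $I_n$ stabilize at a set $I_\alpha$ with
$$|I\setminus I_\alpha|\le20\varepsilon\,2^{J^2}\le\varepsilon_0 .$$
Under the last assumption of the theorem, (5.1) shows that nothing is removed if $\varepsilon$ and $\sigma_0$ are small.

### 5.3 Resonances and Estimates for the Resolvent

Let $\theta\in iI_\alpha$. By Proposition 4.4(b), $P_n$ converges in norm, and so does $X_n$. The bounded operators $\iota^\flat(H_{\sigma_n}-H^{\rm fr})$ also converge in norm. Hence
$$M_n=e_*+\iota^\flat(H_{\sigma_n}-H^{\rm fr})X_n$$
converges, and with it $E_{n,j}\to E_j$ and $P_{n,j}\to P_j$. The estimates in (i) follow from (5.1), and (iv) follows from Section 5.1. Put $\zeta_j=e^\theta(E_j-e_*)$.

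Let $z\in\mathcal D$ satisfy $z\neq\zeta_j$ and $|\arg(z-\zeta_j)|\ge4\varepsilon$ for all $j$. Then
$$|z-\zeta_j-r|\ge3\varepsilon\max\{r,|z-\zeta_j|\}\qquad(r\ge0).$$
For all large $n$, the point $z$ is therefore $d$-regular for $\sigma'=0$, with $d=\min\{1,\varepsilon\min_j|z-\zeta_j|\}$. Since $\eta(d)\to0$ as $n\to\infty$, Lemma 4.3 gives
$$
\widetilde R(z)\to R(z)\ \text{ in norm},\qquad \|R(z)\|\lesssim1/d .
\tag{5.3}
$$
This proves (iii). Passing to the limit in
$$\widetilde R(z)P_{n,j}=P_{n,j}\widetilde R(z)=\big(e^\theta(E_{n,j}-e_*)-z\big)^{-1}P_{n,j}$$
completes the proof of (i).

### 5.4 Multiplicity

Any pair with $\zeta_i\ne\zeta_j$ is eventually resolved. Hence (5.3) applies to $z=\zeta_j-s$ and gives $\|R(\zeta_j-s)\|\lesssim1/s$ for small $s>0$. This excludes Jordan chains: if $(K-\zeta_j)\psi_2=\psi_1\in\ker(K-\zeta_j)$, then
$$R(\zeta_j-s)\psi_2=s^{-1}\psi_2-s^{-2}\psi_1,$$
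which forces $\psi_1=0$.

Now let $K\psi=\zeta_j\psi$, and let $Q_n$ project onto the states without photons below $\sigma_n$. By Lemma 3.2(b) and (4.2),
$$\|(1-P_n)Q_n\psi\|\lesssim g\sigma_n\|\psi\|\to0 .$$
Since $Q_n\to1$ strongly, $\psi=\sum_iP_i\psi$. This proves (ii). ∎

## 6 Absence of Resonance States: Proof of Theorem 1.3

### 6.1 The Potentials

Start from the level $-1/16$ of $p^2-1/|x|$, spanned by the states $2s,2p_1,2p_2,2p_3$. These lie in four different sectors of the reflections $x_l\mapsto-x_l$.

Choose a radial polynomial times $e^{-|x|^2}$, called $V_a$, with expectation $1$ in $2s$ and $0$ in $2p$. Put $V_b=(x_1^2+x_2^2-2x_3^2)e^{-|x|^2}$. Its expectations in the four states are $0,\beta,\beta,-2\beta$ for some $\beta>0$. For
$$V=-1/|x|+s(V_b+\mu V_a),\qquad \mu\in[-3\beta,-\beta],$$
the four eigenvalues are shifted by $s\mu,\ s\beta,\ s\beta,\ -2s\beta$, up to $O(s^2)$. For small $s>0$, the intermediate value theorem gives a $\mu$ at which the first and the last coincide. Fix such a $V$.

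Its first excited eigenvalue $e_*$ is then double, with real eigenfunctions $\varphi_1,\varphi_2$ close to $2s,2p_3$. In this basis,
$$\Pi x_1\Pi=\Pi x_2\Pi=0,\qquad \Pi x_3\Pi=D:=d_*\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
For $U=0$, parity and (1.3) give $\Lambda=\operatorname{diag}(a_1,a_2-i\Gamma)$ with $a_1,a_2$ real. We have $d_*\ne0$ and $\Gamma>0$. Indeed, the dipole elements $2s$–$2p$ and $1s$–$2p$ of hydrogen are nonzero, and the eigenfunctions depend continuously on the potential, with uniform exponential decay.

The functions $\varphi_1^2$ and $\varphi_2^2$ are even and linearly independent, and $\varphi_1\varphi_2$ is odd and nonzero. So we can choose $U_1$ even and $U_2$ odd, both polynomials times $e^{-|x|^2}$, such that for $U=\lambda_1U_1+\lambda_2U_2$,
$$
\Lambda(\lambda)=\begin{pmatrix}a_1+\lambda_1&\lambda_2\\\lambda_2&a_2-i\Gamma\end{pmatrix}.
$$
Let $N(\lambda)$ be its traceless part. Its discriminant is
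$$\Xi(\lambda)=(\lambda_1+a_1-a_2+i\Gamma)^2+4\lambda_2^2 .$$
Let $\mathbb D$ be the closed disc of radius $\Gamma/4$ about $\lambda_*=(a_2-a_1,\Gamma/2)$. Factoring $\Xi$ shows that it vanishes in $\mathbb D$ only at $\lambda_*$, and that it has winding number $-1$ on $\partial\mathbb D$. Finally,
$$
N:=N(\lambda_*)=\frac\Gamma2\begin{pmatrix}i&1\\1&-i\end{pmatrix},\qquad \ker N=\mathbb C\binom1{-i},\qquad ND\binom1{-i}\ne0 .
\tag{6.1}
$$

### 6.2 Control of the Double Pole

Take $\nu=g^2$, $\varepsilon=1/20$ and $\sigma_0=r_0/2$. Let $\zeta_1,\zeta_2$ be the points of $Z_n$, counted with multiplicity, and let $u_n$ be their mean. Put $N_n=(K^{(n)}-u_n)P_n$. By the Cayley–Hamilton theorem,
$$
R^{(n)}(z)P_n=\frac{(u_n-z)P_n-N_n}{(\zeta_1-z)(\zeta_2-z)} .
\tag{6.2}
$$
In view of (4.5), condition (Pol$_n$) holds if $A\ge2\|P_{at}\|+2$ and $\|N_n\|\le Ag^2/2$. Condition (Sep$_n$) holds if $|\zeta_1-\zeta_2|\le\sigma_n/4$.

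As long as $\sigma_n\ge g^2$, (4.5) and (4.1) give $|\zeta_i|,\|N_n\|\le C_0g^2$. Here $C_0\ge1$ is independent of $A$ and of $\lambda\in\mathbb D$. Fix
$$A\ge4A_*+2C_0+2\sup_\theta\|P_{at}\|+2\sup_{\theta,\lambda}\|e^\theta\iota N(\lambda)\iota^\flat\|+4 .$$
Let $n_0$ be the last index with $\sigma_{n_0}\ge100C_0g^2$. The induction then runs up to $n_0$ for all $\lambda\in\mathbb D$ and $\theta\in\Theta$. Put
$$n_1=n_0+\lfloor c_1g^{-6}\rfloor ,$$
where $c_1\in(0,1)$ will be chosen small. Below, $O(\cdot)$ is uniform in $c_1$, and $o(1)$ refers to $\alpha\to0$.

**Lemma 6.1.** *Let $n_0\le n\le n_1$. Assume (Res$_l$) and $|\zeta_1-\zeta_2|\le\sigma_l/4$ at all levels $l<n$. Then*
$$
N_n=g^2e^\theta\big(\iota N(\lambda)\iota^\flat+O(\sqrt{c_1})+o(1)\big).
\tag{6.3}
$$
*In particular, for small $c_1$, both (Pol$_n$) and (Res$_n$) hold.*

*Proof.* Put $u=u_n$. By Proposition 4.4(a), $|u-u_l|\lesssim\delta_l$ for $l\le n$. So $|z-u|\lesssim\sigma_l$ on $\partial O_l$.

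For $n_0\le l<n$ we have $\sigma_l^2\phi(\sigma_l)\lesssim g^2$. Expanding the resolvent and using Proposition 4.4(b) gives
$$
(K^{(l+1)}-u)P_{l+1}-(K^{(l)}-u)P_l=Y_l+O(g^2\eta_l^2),
$$
where
$$
Y_l=\frac1{2\pi i}\oint_{\partial O_l}(z-u)\widetilde RW\widetilde R\,dz,\qquad \|Y_l\|\lesssim g^2\eta_l .
$$
Decompose $Y_l$ into blocks using the vacuum projection $Q$ of the shell $\sigma_{l+1}\le|k|<\sigma_l$.

- The block $(1-Q)Y_l(1-Q)$ vanishes, because its integrand is analytic in $O_l$.
- By Lemma 3.2(a), $\|QY_lQ\|\lesssim g^4\sigma_l$.
- On the full Fock space, the range of $(1-Q)Y_lQ$ consists of states whose softest photon lies in the $l$-th shell. These ranges are mutually orthogonal for different $l$. The same is true for the adjoints of $QY_l(1-Q)$.

The sum of the off-diagonal blocks therefore has norm $\lesssim g^2(\sum_l\eta_l^2)^{1/2}$. Now
$$\sum_{l=n_0}^{n-1}\eta_l^2\lesssim\sum_{l=n_0}^{n-1}(g^2\sigma_l+g^6)\lesssim g^4+c_1 .$$
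Hence $N_n-(K^{(n_0)}-u)P_{n_0}=g^2\big(O(\sqrt{c_1})+o(1)\big)$. Finally, (4.1) and $|u-u_{n_0}|=o(g^2)$ give
$$(K^{(n_0)}-u)P_{n_0}=g^2e^\theta\big(\iota N(\lambda)\iota^\flat+o(1)\big).\qquad∎$$

### 6.3 Selection of the Parameter

Let $\Xi_n(\lambda,\theta)=e^{-2\theta}(\zeta_1-\zeta_2)^2$ be the squared difference of the two eigenvalues of $H_{\sigma_n}(\theta)$ in the cluster. It is continuous in $\lambda$ and holomorphic in $\theta$.

Suppose that (Res$_n$) and $|\zeta_1-\zeta_2|\le\sigma_n/4$ hold for all $\theta\in\Theta$. Then
$$
|\Xi_{n+1}-\Xi_n|\lesssim g^{1/2}\sigma_n^2,\qquad \sup_{\theta,\theta'\in\Theta}|\Xi_n(\lambda,\theta)-\Xi_n(\lambda,\theta')|\lesssim g^{1/2}\sigma_n^2 .
\tag{6.4}
$$
The first bound follows from Proposition 4.4(a). For the second, (2.3) shows that the two eigenvalues at $\theta+s$ are eigenvalues of $H_{\sigma_ne^{-s}}(\theta)$. They depend continuously on $s$. By Proposition 4.4(a), their rotated images cannot leave the components of the $\delta_n$-neighbourhood of $Z_n$ in which they start. This gives the bound on horizontal segments, and Lemma 4.5 extends it to $\Theta$.

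Fix $\theta_*\in\Theta$. For $n_0\le n<n_1$, define closed sets by
$$\mathcal K_{n_0}=\mathbb D,\qquad \mathcal K_{n+1}=\{\lambda\in\mathcal K_n:|\Xi_{n+1}(\lambda,\theta_*)|\le(\sigma_{n+1}/30)^2\}.$$
We claim that for $\lambda\in\mathcal K_n$ and all $\theta$, (Res$_n$) holds and $|\zeta_1-\zeta_2|\le\sigma_n/10$. This is true for $n=n_0$.

If it is true up to $n$, then level $n+1$ exists on $\mathcal K_n$, and its splitting is at most $\sigma_n/10+O(\delta_n)\le\sigma_{n+1}/4$. Lemma 6.1 gives (Res$_{n+1}$). The second bound of (6.4), at level $n+1$, then proves the claim on $\mathcal K_{n+1}$.

By Tietze's theorem, $(\Xi_{n+1}-\Xi_n)(\cdot,\theta_*)$ extends from $\mathcal K_n$ to a continuous function $\xi_n$ on $\mathbb D$, with $|\xi_n|\lesssim g^{1/2}\sigma_n^2$. By (4.1),
$$
\Xi_{n_0}(\lambda,\theta_*)+\sum_{n=n_0}^{n_1-1}\xi_n(\lambda)=g^4\big(\Xi(\lambda)+o(1)\big)
$$
uniformly on $\mathbb D$. This function has nonzero winding number on $\partial\mathbb D$. So it has a zero $\lambda(\alpha)$, and $\lambda(\alpha)\to\lambda_*$.

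At this zero, the partial sum that stops before $\xi_n$ equals $-\sum_{l\ge n}\xi_l=O(g^{1/2}\sigma_n^2)$. Inductively, $\lambda(\alpha)\in\mathcal K_n$, and this partial sum equals $\Xi_n(\lambda(\alpha),\theta_*)$. With (6.4) we conclude that, for $\lambda=\lambda(\alpha)$ and all $\theta\in\Theta$, the induction runs up to $n_1$ and
$$
|\zeta_1-\zeta_2|\lesssim g^{1/4}\sigma_n\qquad(n_0\le n\le n_1).
\tag{6.5}
$$

### 6.4 The Soft Photon Cloud

Suppose that $K\psi=z\psi$, $\|\psi\|=1$ and $\operatorname{dist}(\psi,\operatorname{Ran}\iota)<c$, with $c$ small. Put $y=\iota^\flat\psi$. Then $\|y\|\gtrsim1$ and $\|\psi-\iota y\|\lesssim c$. Since $zy=e^\theta\iota^\flat(H-H^{\rm fr})\psi=O(g)$, we have $z\in O_0$.

We first show that
$$
\operatorname{dist}(z,Z_n)\le\delta_n\qquad(0\le n\le n_1).
\tag{6.6}
$$
Suppose $z\in O_n$ but (6.6) fails at $n$. Then $z\in\mathcal A_n$ by (4.4). Lemma 3.2(b) and (Res$_n$) give
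$$\|y\|\lesssim\|Q_n\psi\|\lesssim g\sigma_n^2\,\phi(\delta_n)\lesssim g^{1/2},$$
which is impossible. Conversely, (6.6) at $n$ implies $z\in O_{n+1}$. This proves (6.6) by induction.

Next, (6.5), (6.6) and Lemma 3.2(b) give
$$N_{n_0}Q_{n_0}\psi=P_{n_0}(K^{(n_0)}-u_{n_0})Q_{n_0}\psi=o(g^2).$$
By (4.1), this means $Ny=o(1)$. So $y$ is within $o(1)$ of $\ker N$, and (6.1) yields
$$
\|NDy\|\gtrsim1 .
\tag{6.7}
$$

Fix a small $b\le\varepsilon/4$. Let $n_0\le n\le n_1$ and $\omega=|k|\in[b\sigma_n/2,b\sigma_n]$. By (6.5) and (6.6), $|z-\zeta_i|=o(\omega)$. So $z-\omega$ is $(\omega/2)$-regular for $\sigma'=0$, and $\eta(\omega/2)=o(1)$. Since $\sigma_n\lesssim g^2$, Lemma 4.3 gives
$$\iota^\flat R(z-\omega)=\iota^\flat R^{(n)}(z-\omega)Q_n+o(g^2\omega^{-2}).$$
By (4.2), the regular part of $R^{(n)}(z-\omega)$ is $O(g^2\sigma_n^{-2})=O(b^2g^2\omega^{-2})$. By (4.5), $\|P_n\|\lesssim g^2/\sigma_n$, so the term with $P_n$ in (6.2) is $O(bg^2\omega^{-2})$. Using (6.3), we find
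$$
\iota^\flat R(z-\omega)=-g^2e^\theta\omega^{-2}\big(N\iota^\flat+O(b+\sqrt{c_1})+o(1)\big),
$$
where the constant in $O(\cdot)$ does not depend on $b$ or $c_1$.

Lemmas 3.2(c) and 3.3(b) now give, for almost every such $k$,
$$
\iota^\flat a(k)\psi=c_\theta e^{2\theta}g^3\omega^{-3/2}\big(\mathbf e_3(k)\,NDy+O(b+\sqrt{c_1}+c)+o(1)\big).
$$
Here $\mathbf e_3(k)$ is the third component of the polarization vector. For $|k_3|\le|k|/2$, at least one of the two polarizations has $|\mathbf e_3(k)|\ge1/2$.

Fix $b$ and $c_1$ small, and let $c$ be small. By (6.7), each of the shells then contributes at least a constant multiple of $g^6$ to $\int\|\iota^\flat a(k)\psi\|^2dk$. There are at least $c_1g^{-6}$ shells, so
$$\int\|\iota^\flat a(k)\psi\|^2dk\gtrsim c_1 .$$
But this integral is bounded by a constant times the squared norm of the one-photon component of $\psi$, which is at most $c^2$. This is a contradiction when $c$ is small compared with $\sqrt{c_1}$. ∎

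## 7 Proofs of Section 3

### 7.1 Proof of Lemma 3.1

Put $T(z)=e^\theta(H_{at}(\theta)-e_*)+\Pi_\theta-z$. We claim that, for small $r_0$,
$$
\|(p^2+1+|z|)T(z)^{-1}\|\le C\qquad(z\in\mathcal D).
\tag{7.1}
$$
On $\operatorname{Ran}\Pi_\theta$ we have $T(z)=1-z$. On $\ker\Pi_\theta$, the spectrum of $H_{at}(\theta)-e_*$ lies in the closed lower half-plane and avoids a neighbourhood of $0$. The point $-e^{-\theta}r$ lies in the open upper half-plane for $r>0$. By compactness, this proves (7.1) for bounded $z$.

For large $|z|$, use $|e^{-\theta}p^2-z|\ge(p^2+|z|)/C$ and the fact that $V(e^\theta x)$ is infinitesimally $p^2$-bounded, uniformly on $\Theta$.

Since $\mathcal D-[0,\infty)\subset\mathcal D$, we may replace $z$ by $z-H_f$ in (7.1). Then (a) follows from
$$(K^{\rm fr}-z)^{-1}=\Pi_\theta(H_f-z)^{-1}+(1-\Pi_\theta)T(z-H_f)^{-1}$$
and the relative bound in Section 2.2. Absorbing the interaction for small $g$, we also obtain
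$$
\|(L+|z|)\psi\|\le C\|(K_\sigma-z)\psi\|+C\|\Pi_\theta\psi\| .
\tag{7.2}
$$

Apply (7.2) to $\rho_s\psi$. The decay of the atomic eigenfunctions gives $\|\Pi_\theta\rho_s\|\le Cs$. The first two derivatives of $\rho_s$ are $O(s)$. So, using (7.2) again,
$$\|[K_\sigma,\rho_s]\psi\|\le Cs\|L\psi\|\le Cs\big(\|(K_\sigma-z)\psi\|+\|\psi\|\big).$$
Since $\rho_s\ge s/2$, this proves (b). ∎

### 7.2 Proof of Lemma 3.2

Write $\rho=\rho_\sigma$, and let $L_\sigma$ be $L$ restricted to the photons with $|k|\ge\sigma$. By (2.2), for $|k|<\sigma$, each of the kernels $f=G_\theta,\ \operatorname{div}G_\theta,\ B_\theta$ is bounded by $C|k|^{-1/2}\rho(x)$. Hence, pointwise in $x$ and with norms taken over $|k|<\sigma$,
$$\|f\|\le C\sigma\rho,\qquad \||k|^{-1/2}f\|\le C\sigma^{1/2}\rho .$$
Put $T=H_f^<+\sigma$. We use the standard bound
$$\|a^\#(f)\psi\|\le\big(\||k|^{-1/2}f\|+\sigma^{-1/2}\|f\|\big)\|T^{1/2}\psi\|$$
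and its analogue for products of two such operators. Since $|\nabla\rho|\le\rho$, we also have $\|\rho v\psi\|\le C\|L_\sigma^{1/2}\rho\psi\|$. Inserting these bounds in (2.4) gives
$$
\|W\psi\|\le Cg\sigma^{1/2}\|T^{1/2}(L_\sigma+T)^{1/2}\rho\psi\|,\qquad \|QW\psi\|\le Cg\sigma\|L^{1/2}\rho\psi\|.
\tag{7.3}
$$
For the second bound, note that a term of $QW$ vanishes unless its leftmost soft field operator is an annihilation operator, and that $\|Qa(f)\|\le\|f\|$.

(a) Decompose over the spectral values $r$ of $H_f^<$. On each fibre, $\widetilde R(z)=R_\sigma(z-r)$. Since $|z-r|+1\ge(r+1)/C$, Lemma 3.1(b) gives
$$\|(L_\sigma+r)^{1/2}\rho R_\sigma(z-r)\|\le C(1+r)^{-1/2}\big(1+\sigma\|R_\sigma(z-r)\|\big).$$
With (7.3), this proves the bound on $W\widetilde R$. The operator $QWQ$ is multiplication by a function bounded by $Cg^2\sigma^2\rho^2$. So the bound on $QWQ\widetilde R$ also follows from Lemma 3.1(b).

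(b) We have $(K_\sigma-z)Q\psi=-QW\psi$. Lemma 3.1(b) gives $\|L\rho\psi\|\le C\sigma\|\psi\|$. Now use (7.3).

(c) In the same way,
$$\|w(k)\psi\|\le C|k|^{-1/2}\|L^{1/2}\rho_{|k|}\psi\|\le C|k|^{1/2}\|\psi\|.$$
For bounded $f$ with compact support in $\{k\neq0\}$, the commutation relations give
$$[a(f),K]=a(|k|f)+ge^\theta\int\overline{f(k)}\,w(k)\,dk$$
as forms on $\operatorname{dom}L$. Test this between $\psi$ and a countable graph-dense set of vectors $\psi'\in\operatorname{dom}L=\operatorname{dom}K^*$. For almost every $k$ we obtain
$$\langle(K+|k|-z)^*\psi',a(k)\psi\rangle=-ge^\theta\langle\psi',w(k)\psi\rangle .$$
This extends to all $\psi'\in\operatorname{dom}L$ by continuity, and the formula follows. ∎

### 7.3 Proof of Lemma 3.3

(a) Write $H_\sigma=H^{\rm fr}+gW_1+g^2W_2$, where $W_1$ is linear in the field operators. Both $W_1$ and $W_2$ are $L$-bounded.

By (2.2), $W_1$ maps $\varphi_\theta\otimes\Omega$ to a one-photon vector whose value at $k$ has norm $O(|k|^{1/2}e^{-|k|^2/C})$. On the one-photon sector,
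$$\|L(H^{\rm fr}-e_*)^{-1}\|\le C(1+|k|^{-1})$$
at momentum $k$. The same statements hold at $\bar\theta$. Therefore
$$\ell=\iota^\flat W_1(H^{\rm fr}-e_*)^{-1}$$
is bounded, and so are $\ell W_1$, $\ell W_2$ and $\iota^\flat W_2$. We have
$$
M-e_*=g\,\ell(H^{\rm fr}-e_*)X+g^2\iota^\flat W_2X,
$$
$$
(H^{\rm fr}-e_*)X=X(M-e_*)-gW_1X-g^2W_2X .
$$
Substituting the second identity into the first gives
$$(1-g\ell X)(M-e_*)=g^2(\iota^\flat W_2-\ell W_1)X+O(g^3).$$

It remains to compute $(\iota^\flat W_2-\ell W_1)\iota$. Removing the cutoff $\sigma$ changes it by
$$O\Big(\int_{|k|<\sigma}|k|\,|k|^{-1}dk\Big)=O(\sigma^3).$$
Replacing $e^{-i\alpha k\cdot x}$ by $1$ changes it by $O(\alpha)$.

For the rest of the computation we suppress the dilation, under which the following algebraic identities are preserved. The coefficients of $a^*(k)$ and $a(k)$ in $W_1$ are now
$$w_\pm=-2\gamma\cdot p+i[H_{at},F]\pm i|k|F .$$
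With $\mathsf d=H_{at}-e_*+|k|$, we have
$$w_+\Pi=(-2\gamma\cdot p+i\mathsf dF)\Pi,\qquad \Pi w_-=\Pi(-2\gamma\cdot p-iF\mathsf d).$$
Also $\Pi F(H_{at}-e_*)F\Pi=\Pi|\nabla F|^2\Pi$. Hence
$$
\Pi w_-\mathsf d^{-1}w_+\Pi=\Pi\big(4\,\gamma\cdot p\,\mathsf d^{-1}\gamma\cdot p-2\gamma\cdot\nabla F+|\nabla F|^2+|k|F^2\big)\Pi .
$$
The vacuum expectation of $W_2$ is $U+\int(|\gamma-\nabla F|^2+|k|F^2)\,dk$. All terms containing $F$ cancel, and we are left with
$$\Pi U\Pi+\int\Pi\big(|\gamma|^2-4\,\gamma\cdot p\,\mathsf d^{-1}\gamma\cdot p\big)\Pi\,dk .$$
Restoring the dilation replaces $|k|$ by $\zeta=e^{-\theta}|k|$. The dilation of the electron drops out of the matrix elements by analyticity. Summing over polarizations and integrating over angles gives (1.2).

(b) The first bound follows from (2.2) and the decay of $\varphi_{\bar\theta}$. The field part of $v$ has zero vacuum expectation.

In the region $|x||k|\le1$ we have $G=\gamma(e^{-i\alpha k\cdot x}-1)$, $\operatorname{div}G=0$ and $B=i|k|\,x\cdot\gamma$. There the term with $B$ gives the stated leading term, and the term with $G$ is $O(\alpha|k|^{1/2})$. The region $|x||k|>1$ contributes $O(|k|^{3/2})$, again by the decay of the eigenfunctions. ∎
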